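# Zero-cycles on a linear algebraic group over a $p$-adic field: a short proof of Colliot-Thélène's finiteness theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** *Colliot-Thélène proved that, on a smooth compactification of a connected linear group over a $p$-adic field, the Chow group of zero-cycles of degree zero is finite up to $p$-primary torsion of finite exponent. We give a short proof which uses no computation of $R$-equivalence, no arithmetic of simply connected groups and no duality theorem.*

&nbsp;

For a smooth projective variety $X$ over a field, write $CH_0(X)$ for the Chow group of zero-cycles and $A_0(X)$ for the kernel of the degree map. The group $A_0(X)$ is expected to be finite when $X$ is rationally connected and the field is $p$-adic, that is, finite over $\mathbf Q_p$. This note reproves the following result of Colliot-Thélène [CT05].

**Theorem.** *Let $G$ be a connected linear algebraic group over a $p$-adic field $k$, embedded as a dense open subset of a smooth projective $k$-variety $X$. Then $A_0(X)$ is the direct sum of a finite group and a group killed by a power of $p$.*

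For each prime $\ell\neq p$ we pass to the fixed field $K$ of a Sylow pro-$\ell$ subgroup of the absolute Galois group of $k$. Section 1 contains three elementary lemmas on $R$-equivalence. In Section 2 we show that $G(F)/R$ is finite for every finite extension $F/K$, and that it becomes trivial along every infinite tower of such extensions. The theorem follows in Section 3 by the pigeonhole principle. Section 4 discusses the earlier proofs.

Beyond the basic structure theory of linear groups, we use two classical theorems: the compactness of anisotropic $p$-adic groups, and Steinberg's theorem on Borel subgroups. Both are stated in Section 2.

## §1. Three lemmas on $R$-equivalence

All fields have characteristic zero, and reductive groups are connected. The absolute Galois group of a field $F$ is written $\mathfrak g_F$.

Let $G$ be a connected linear $F$-group with identity $e$. Consider the rational maps $\varphi:\mathbf A^1_F\dashrightarrow G$ which are defined at $0$ and $1$ and satisfy $\varphi(0)=e$. They can be multiplied, inverted and conjugated pointwise, so their values $\varphi(1)$ form a normal subgroup $RG(F)$ of $G(F)$. The quotient $G(F)/R$ is functorial in $G$. We shall use four standard observations.

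**(a)** If $G$ is open in a projective variety $X$, two points of $G(F)$ with the same image in $G(F)/R$ have the same class in $CH_0(X)$. Indeed, for $g\in G(F)$ the map $g\varphi$ extends to a morphism $\mathbf P^1_F\to X$.

**(b)** Every unipotent element $u\in G(F)$ lies in $RG(F)$: take $\varphi(t)=\exp(t\log u)$.

**(c)** If the variety $G$ is open in an affine space, then $G(F)/R=1$: use straight lines. This applies to products of Weil restrictions $\mathrm{Res}_{F'/F}\mathbf G_m$, and in particular to split tori.

**(d)** The group $G$ is the semidirect product of its unipotent radical and a reductive $F$-subgroup $G_1$ [Mo56]. By (b), $G(F')/R$ is a quotient of $G_1(F')/R$ for every extension $F'/F$.

**Lemma 1.** *Let $G$ be a reductive $F$-group and $M$ a Levi $F$-subgroup of a parabolic $F$-subgroup. Then $M(F)/R\to G(F)/R$ is surjective.*

*Proof.* Let $U$ and $U^-$ be the unipotent radicals of the given parabolic subgroup and of its opposite with respect to $M$. Multiplication identifies $U^-\times M\times U$ with a dense open subset $\Omega$ of $G$ ([Bo91], 14.21, 20.5). Let $g\in G(F)$. Since $G(F)$ is Zariski dense ([Bo91], 18.3), the open set $\Omega\cap g\Omega^{-1}$ has an $F$-point. So $g\in\Omega(F)\Omega(F)$, and we conclude by (b). ∎

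**Lemma 2.** *Suppose that $\mathfrak g_F$ is a pro-$\ell$ group. For every reductive $F$-group $G$, the group $G(F)/R$ is killed by a power of $\ell$.*

*Proof.* By the Jordan decomposition and (b), every class contains a semisimple element $s\in G(F)$. This element lies in a maximal $F$-torus $T$, namely any maximal $F$-torus of its connected centralizer ([Bo91], 11.12, 18.2).

Let $F'$ be the minimal splitting field of $T$. Its degree $n=[F':F]$ is a power of $\ell$. The norm homomorphism $\mathrm{Res}_{F'/F}T_{F'}\to T$ sends $s\in T(F')$ to $s^n$, and (c) applies to its source. Hence $s^n\in RG(F)$.

Finally, $n$ is the order of a finite subgroup of $\mathrm{GL}_r(\mathbf Z)$, where $r$ is the absolute rank of $G$. Such a subgroup embeds in $\mathrm{GL}_r(\mathbf Z/3)$, so $n$ is bounded independently of $s$. ∎

**Lemma 3.** *Suppose that $\mathfrak g_F$ is a pro-$\ell$ group. If an $F$-torus $T$ is split by a cyclic extension, then $T(F)/R=1$.*

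*Proof.* We use induction on $\dim T$. By (c) we may assume that $T$ is not split. Let $F'$ be its minimal splitting field. The group $\Gamma=\mathrm{Gal}(F'/F)=\langle\sigma\rangle$ has order $n>1$, a power of $\ell$, and acts faithfully on the cocharacter lattice $Y$ of $T$. So some eigenvalue $\zeta$ of $\sigma$ is a primitive $n$-th root of unity. Thus there is a nonzero $\Gamma$-linear map $f:Y\to\mathbf Q(\zeta)$, where $\sigma$ acts on the target as multiplication by $\zeta$.

The field $\mathbf Q(\zeta)$ has a single prime above $\ell$. Choose $y\in Y$ such that $f(y)$ has least valuation at this prime, and rescale $f$ so that $f(y)=1$. Then $f(Y)$ contains $\mathbf Z[\zeta]$ with finite index prime to $\ell$. The maps of $\Gamma$-lattices
$$\mathbf Z[\Gamma]\longrightarrow Y\longrightarrow f(Y),\qquad 1\mapsto y\mapsto 1,$$
define homomorphisms of $F$-tori
$$P=\mathrm{Res}_{F'/F}\mathbf G_m\longrightarrow T\longrightarrow T''.$$
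As $Y\to f(Y)$ is onto, the kernel $T'$ of $T\to T''$ is a torus. It is split by $F'$ and has smaller dimension than $T$.

The kernel of $\mathbf Z[\Gamma]\to\mathbf Z[\zeta]$ is the ideal generated by $\Phi_n(\sigma)=\sum_{c\in C}c$, where $C\subset\Gamma$ is the subgroup of order $\ell$. This ideal is isomorphic to $\mathbf Z[\Gamma/C]$. So $P\to T''$ is the composite of two maps:

- the quotient by $\mathrm{Res}_{F'^C/F}\mathbf G_m$, which is onto on $F$-points by Hilbert's Theorem 90;
- an isogeny of degree prime to $\ell$, which is onto on $F$-points because $H^1$ of a pro-$\ell$ group vanishes on finite modules of order prime to $\ell$.

Therefore $T(F)$ is generated by $T'(F)$ and the image of $P(F)$. Both lie in $RT(F)$, the first by induction and the second by (c). ∎

*Remark.* These three lemmas are known. The reduction to a Levi subgroup, and then to its anisotropic quotient as in Proposition 5 below, is standard; see for instance [GiSt21], §8. Lemma 3 holds over any field, as Colliot-Thélène and Sansuc [CTSa77] deduced from a theorem of Endo and Miyata [EnMi74]. The use of a cyclotomic quotient of the lattice goes back to the latter authors.

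## §2. $R$-equivalence over the fixed field of a Sylow subgroup

Here are the two theorems that we quote.

**(A)** *If a reductive group $H$ over a $p$-adic field $E$ is anisotropic, that is, contains no nontrivial split torus, then $H(E)$ is compact.* See [Pr82] for an elementary proof.

**(B)** *A reductive group over a field $L$ of characteristic zero and cohomological dimension at most $1$ has a Borel subgroup defined over $L$.* This is due to Steinberg [St65]; see also [Se94], III, §§2.2–2.3.

Let $k$ be a $p$-adic field and $\ell\ne p$ a prime. Algebraic extensions of $k$ are taken inside a fixed algebraic closure. Let $K$ be the fixed field of a Sylow pro-$\ell$ subgroup of $\mathfrak g_k$ ([Se94], I, §1.4). Every finite subextension of $K/k$ has degree prime to $\ell$. Lemmas 2 and 3 apply over every algebraic extension of $K$.

**Lemma 4.** *(i) A finite extension $F$ of $K$ has only finitely many extensions of degree $\ell$, and every nontrivial finite extension of $F$ contains one of them.*

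*(ii) If $L/K$ is an infinite algebraic extension, then $\mathfrak g_L$ is trivial or isomorphic to $\mathbf Z_\ell$.*

*Proof.* The inertia and wild inertia subgroups filter $\mathfrak g_k$, with successive quotients $\widehat{\mathbf Z}$, $\prod_{\ell'\neq p}\mathbf Z_{\ell'}$ and a pro-$p$ group. Since $\ell\neq p$, its Sylow subgroup fits into an exact sequence
$$1\to\mathbf Z_\ell\to\mathfrak g_K\to\mathbf Z_\ell\to1 .$$
A closed subgroup of $\mathfrak g_K$ is thus an extension of one closed subgroup of $\mathbf Z_\ell$ by another. Each of these two is either trivial, or of finite index and isomorphic to $\mathbf Z_\ell$. For a subgroup of infinite index in $\mathfrak g_K$, one of the two must be trivial. This gives (ii).

The same description shows that $\mathfrak g_F$ is topologically generated by two elements, so it has finitely many open subgroups of index $\ell$. In a pro-$\ell$ group, every proper open subgroup lies in one of index $\ell$. This gives (i). ∎

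**Proposition 5.** *Let $F/K$ be a finite extension and $G$ a connected linear $F$-group. Then $G(F)/R$ is finite.*

*Proof.* By (d) we may assume that $G$ is reductive. Let $A$ be a maximal split torus. Its centralizer $M$ is a Levi subgroup of a parabolic $F$-subgroup ([Bo91], 20.4). The reductive group $H=M/A$ is anisotropic, by the maximality of $A$. We have $H(F)=M(F)/A(F)$ by Hilbert's Theorem 90, and $A(F)\subset RG(F)$ by (c). So Lemma 1 gives a surjective homomorphism
$$\rho:H(F)\longrightarrow G(F)/R .$$
By Lemma 2, the target is killed by a power $N$ of $\ell$. Fix an embedding $H\subset\mathrm{GL}_m$.

The field $F$ is the directed union of its subfields $E$ that are finite over $k$. For each of them, the $\ell$-part of $[E:k]$ divides $[F:K]$. Moreover $F$ contains $\mu_\ell$, since $[F(\mu_\ell):F]$ is a power of $\ell$ dividing $\ell-1$. We can therefore choose one such subfield $E_0$ so large that it contains $\mu_\ell$, that $H\subset\mathrm{GL}_m$ is defined over it, and that the $\ell$-part of $[E_0:k]$ is maximal. Its residue field $\mathbf F_q$ satisfies $q\equiv1 \pmod\ell$.

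Let $E\subset F$ be a finite extension of $E_0$. Its degree over $E_0$ is prime to $\ell$, so its residue field is $\mathbf F_{q^d}$ with $\ell\nmid d$. The group $H$ is anisotropic over $E$, because it is so over $F$. By (A), $H(E)$ is compact, and hence stabilizes a lattice in $E^m$. Reducing this lattice modulo the maximal ideal gives a homomorphism
$$H(E)\longrightarrow \mathrm{GL}_m(\mathbf F_{q^d})$$
whose kernel is a pro-$p$ group. Every element of a pro-$p$ group is an $N$-th power, so $\rho$ kills this kernel. It follows that $\rho(H(E))$ is a finite $\ell$-group whose order divides $\prod_{i=1}^m(q^{di}-1)$. Now
$$\frac{q^{di}-1}{q^i-1}=1+q^i+\dots+q^{(d-1)i}\equiv d\not\equiv0 \pmod \ell .$$
So the order of $\rho(H(E))$ divides $\prod_{i=1}^m(q^i-1)$, which does not depend on $E$. The group $G(F)/R$ is the directed union of these subgroups of bounded order, and is therefore finite. ∎

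**Proposition 6.** *Let $G$ be a connected linear $K$-group and $K=F_0\subsetneq F_1\subsetneq F_2\subsetneq\cdots$ an infinite tower of finite extensions. There is an index $i$ such that $G(F)/R=1$ for every finite extension $F/F_i$.*

*Proof.* By (d) we may assume that $G$ is reductive. Put $L=\bigcup F_i$. By Lemma 4(ii), $\mathfrak g_L$ is procyclic and has cohomological dimension at most $1$. By (B), $G_L$ has a Borel subgroup $B$. Choose a maximal $L$-torus $T\subset B$.

Both $B$ and $T$ are defined over some $F_j$. Let $F'/F_j$ be a finite Galois extension splitting $T$. For $i$ large we have $F'\cap F_i=F'\cap L$, and then
$$\mathrm{Gal}(F'F_i/F_i)\simeq\mathrm{Gal}(F'L/L)$$
is cyclic. Over any finite extension $F$ of such an $F_i$, the torus $T$ is split by a cyclic extension. So $T(F)/R=1$ by Lemma 3, and $G(F)/R=1$ by Lemma 1 applied to $T\subset B$. ∎

## §3. Proof of the theorem

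For any algebraic extension $F/k$, the group $CH_0(X_F)$ is generated by the closed points of $G_F$ (see the complement below). A closed point with residue field $F'$ is the push-forward of a point of $G(F')$. If $G(F')/R=1$, its class is $[F':F][e]$, by (a). Hence:

$(*)$ *If $G(F')/R=1$ for every finite extension $F'/F$, then $CH_0(X_F)=\mathbf Z\cdot[e]$.*

Choose a finite extension $k'/k$ which splits the reductive group $G_1$ of (d). Lemma 1, applied to a split maximal torus, shows together with (c) and (d) that the hypothesis of $(*)$ holds over $k'$. So $A_0(X_{k'})=0$. Pull-back followed by push-forward is multiplication by the degree ([Fu84], Example 1.7.4), and thus $[k':k]$ kills $A_0(X)$.

The group $A_0(X)$ is therefore the direct sum of finitely many primary components $A_0(X)\{\ell\}$, each of finite exponent. It remains to show that $A_0(X)\{\ell\}$ is finite for $\ell\ne p$.

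Fix such an $\ell$, and let $K$ be as in §2. A class which vanishes over $K$ vanishes over a finite subextension of $K/k$, so it is killed by an integer prime to $\ell$. Thus the torsion group $A_0(X)\{\ell\}$ embeds in $CH_0(X_K)$. It suffices to prove that $CH_0(X_K)$ is finitely generated.

Let $F/K$ be a finite extension. By Lemma 4(i), the residue field of a non-rational closed point of $G_F$ contains an extension $F'/F$ of degree $\ell$. That point is then the push-forward of a closed point of $G_{F'}$ with the same residue field. Consequently
$$CH_0(X_F)=\sum_{g\in G(F)}\mathbf Z\cdot[g]\;+\sum_{[F':F]=\ell}\mathrm{Im}\big(CH_0(X_{F'})\to CH_0(X_F)\big).$$
The first sum is finitely generated, by Proposition 5 and (a). The second has finitely many terms, by Lemma 4(i). So if $CH_0(X_F)$ is not finitely generated, then for some extension $F'/F$ of degree $\ell$ neither is $CH_0(X_{F'})$.

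Suppose that $CH_0(X_K)$ is not finitely generated. By iteration we obtain an infinite tower $K=F_0\subsetneq F_1\subsetneq\cdots$ in which no $CH_0(X_{F_i})$ is finitely generated. But Proposition 6 and $(*)$ give $CH_0(X_{F_i})=\mathbf Z\cdot[e]$ for some $i$. This contradiction proves the theorem. ∎

*Complement.* We used the usual moving lemma: *if $U$ is a dense open subset of a smooth integral variety $V$, the closed points of $U$ generate $CH_0(V)$.* For completeness we give the standard argument, which also appears in [CT05].

Let $x\notin U$ be a closed point, and choose a nonzero $h\in\mathcal O_{V,x}$ vanishing on $V\setminus U$. Suppose that this regular local ring has dimension at least $2$, with regular parameters $t_1,t_2,\dots$. The elements $t_1+at_2$, for $a\in\mathbf Q$, are pairwise non-associate primes, so one of them does not divide $h$. Pass to the quotient by it, and repeat until the dimension is $1$. This yields an integral curve in $V$ which passes through $x$, is regular there, and meets $U$.

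On the normalization of this curve, choose a rational function with a simple zero at $x$ which is a unit at the finitely many other points above $V\setminus U$. The push-forward of its divisor is $x$ plus a cycle supported in $U$.

## §4. The earlier proofs

From [CT05] we have kept the plan of treating one prime $\ell$ at a time and of controlling closed points by $R$-equivalence over their residue fields. We have also kept the observation that splitting fields become cyclic over large extensions. The usefulness of looking at the whole absolute Galois group is suggested by a remark of Deligne recorded in §2 of that paper.

The proof in [CT05] depends on an exact formula $G(k)/R\simeq H^1(k,S)$, where $S$ comes from a flasque resolution of $G$. This formula is a variant of results of Gille [Gi97] and of Borovoi and Kunyavskiĭ [BoKu04]. It rests on Kneser's vanishing theorem for $H^1$, on the triviality of $R$-equivalence for simply connected $p$-adic groups, and on an exact sequence of Gille for groups of $R$-equivalence classes. The argument then uses local duality for tori, the Endo–Miyata theorem and two lemmas on ramified extensions.

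None of these results is invoked here. Passing to $K$ absorbs all extensions of degree prime to $\ell$ at once. One then needs only an upper bound for $G(F)/R$, and the order of $\mathrm{GL}_m(\mathbf F_q)$ provides it. The tower argument, an instance of König's lemma, makes it unnecessary to say how large an extension must be for $R$-equivalence to become trivial.

A second proof comes from the work of Saito and Sato [SaSa10]. Combined with Gabber's theorem on alterations of degree prime to $\ell$, it shows that $A_0(V)/\ell$ is finite for every smooth projective geometrically connected variety $V$ over a $p$-adic field and every $\ell\neq p$; see [CT11]. That result is far more general. Its proof goes through the étale homology of regular models and the Merkurjev–Suslin theorem.

Like these two proofs, ours does not decide whether the $p$-primary part of $A_0(X)$ is finite. The hypothesis $\ell\neq p$ is used in Lemma 4 and in Proposition 5.
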